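\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dBW}{d^{\mathrm{BW}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cim}{\overline{im}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\seeproof}[1]{\par\noindent\emph{The proof is given in Appendix \ref{#1}.}}

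\title{Bures-Wasserstein barycenters of covariance operators\\ of different ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The points of the minimizing Bures-Wasserstein geodesics between two covariance matrices are their weighted barycenters. Thanwerdas and Pennec showed that, for given weights, they are parametrized by a closed ball for the spectral norm. We extend this classification to every probability measure with finite first moment on the covariance operators of a separable Hilbert space, with no assumption on ranks or kernels. Firstly, we show that the barycenters are the positive semi-definite extensions of a quadratic form prescribed on a family of subspaces. This gives the dimension of the set of barycenters and a necessary and sufficient condition for uniqueness. Secondly, we determine which convex sets replace the spectral ball. For matrices, they are exactly the non-empty compact spectrahedra. Five matrices suffice to obtain any of them, and four do not. In infinite dimension, they are exactly the non-empty compact metrizable convex sets. Four operators suffice to obtain any of them, and three do not.
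\end{abstract}

\noindent\textbf{Key words.} Covariance operators, Bures-Wasserstein, geodesics, barycenters, spectrahedra, four subspace problem

\smallskip
\noindent\textbf{AMS subject classifications.} 15B48, 15A63, 16G20, 47B65, 49Q22, 52A07, 53C22.

\section{Introduction}

Covariance matrices estimated from few samples are singular, and covariance operators of functional data are never invertible. The Bures-Wasserstein distance \cite{BJL,MPZ} is well suited to such data because it is defined on the whole positive semi-definite (PSD) cone. The two basic operations in this metric space are interpolation along a minimizing geodesic and averaging by a barycenter, or Fr\'echet mean. The former is the two-point case of the latter. For singular data, neither has a unique output in general, so one has to describe a set of solutions.

For two points, this set is understood. Thanwerdas and Pennec \cite{TP} proved that the minimizing geodesics between matrices $\Sigma$ and $\Lambda$ correspond to the matrices $R_0\in\R^{(k-r)\times(l-r)}$ of spectral norm at most $1$, where $k=\rk\Sigma$, $l=\rk\Lambda$ and $r=\rk(\Sigma\Lambda)$. Yun and Zemel \cite{YZ} described the convex set of all geodesics between two covariance operators on a separable Hilbert space. Bures geodesics were also studied for singular density matrices \cite{CS} and for states of $C^*$-algebras \cite{Alberti}.

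For more than two points, most results assume regularity. The barycenter is unique when the data are injective with positive probability \cite{AC,KSS,MPZ,SP}. In infinite dimension, it is characterized by a fixed-point equation when the data are all comparable to one injective operator \cite{SP}, and it may have a kernel even for injective data \cite{Zemel}. For singular matrices, barycenters are described through aligned square roots in \cite{YZ} and through a semi-definite program in \cite{GMWW}, which also gives a sufficient condition for uniqueness in the adapted setting. To our knowledge, the set of all barycenters had not been described for singular operators, and its possible shapes were unknown even for matrices.

We prove the following results. (1) For any probability measure with finite first moment, in any separable dimension, we give a necessary and sufficient optimality condition and we obtain all the barycenters from any one of them (Theorem \ref{thm:char}). (2) They are parametrized by the quadratic forms that vanish on a family of subspaces, which yields the dimension of their set and a uniqueness criterion (Theorem \ref{thm:param}). For two matrices, this is the classification of \cite{TP}. (3) The sets of barycenters of $N$ points are the sets of PSD extensions from $N$ subspaces (Theorem \ref{thm:ext}). For $n\times n$ matrices, their largest dimension is a Tur\'an number, and they are generically singletons whatever the ranks (Theorem \ref{thm:number}). (4) Every compact spectrahedron is the set of barycenters of five matrices, and five is optimal (Theorem \ref{thm:matrices}). (5) Every compact metrizable convex set is the set of barycenters of four operators, and four is optimal (Theorem \ref{thm:operators}).

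Section \ref{sec:prelim} defines barycenters and relates them to geodesics. Section \ref{sec:general} treats arbitrary measures, Section \ref{sec:finite} treats finitely many points and Section \ref{sec:shapes} classifies the shapes. Section \ref{sec:conclusion} concludes. The longer proofs are gathered in the Appendix.

\paragraph{Operator notations.}
Throughout, $H$ is a real separable Hilbert space of finite or infinite dimension.
\begin{enumerate}[label=$\cdot$]
\item $\Cov(H)$ is the cone of PSD trace-class operators and $\Cov(n)=\Cov(\R^n)$. For a closed subspace $F\subseteq H$, we regard $\Cov(F)$ as the set of $S\in\Cov(H)$ with $\im S\subseteq F$.
\item $X^\top$ is the adjoint, $X^-$ the pseudoinverse, $\cim X$ the closure of the image, and $\sym X=\frac12(X+X^\top)$.
\item $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{\mathrm S}$ are the trace, Hilbert-Schmidt and spectral norms.
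\item A symmetric operator $Q$ is identified with its quadratic form $Q[x]=\la Qx,x\ra$.
\end{enumerate}

\smallskip
We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Distance) \cite{BJL,MPZ,SP} Let $f(\Sigma,\Lambda)=\tr(\Lambda^{1/2}\Sigma\Lambda^{1/2})^{1/2}$. Then $f(XX^\top,YY^\top)=\|X^\top Y\|_1\ls\|X\|_2\|Y\|_2$ for all Hilbert-Schmidt operators $X,Y$ with values in $H$. The formula $\dBW(\Sigma,\Lambda)^2=\tr\Sigma+\tr\Lambda-2f(\Sigma,\Lambda)$ defines a distance on $\Cov(H)$, whose topology is that of the trace norm.
\item\label{F2} (Domination) \cite{Douglas} For $S,S'\in\Cov(H)$, we have $S'\ls cS$ for some $c>0$ if and only if $S'=S^{1/2}ZS^{1/2}$ for a bounded operator $Z\gs0$ on $\cim S$, which is then unique.
\item\label{F3} (Convergence) \cite[Chapter 2]{Simon} If $S_j\to S$ in the weak operator topology in $\Cov(H)$ and $\tr S_j\to\tr S$, then $\|S_j-S\|_1\to0$.
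\end{enumerate}

\section{Preliminary concepts}\label{sec:prelim}

\subsection{Barycenters and geodesics}

In the whole paper, $P$ is a Borel probability measure on $\Cov(H)$ with finite first moment $\int(\tr A)^{1/2}dP(A)$. Weights $w_1,\dots,w_N$ are positive with sum $1$.

\begin{definition}[Barycenters]
The set $\mc B(P)$ of barycenters of $P$ is the set of minimizers on $\Cov(H)$ of
\[
\Phi(S)=\int\big(\dBW(S,A)^2-\tr A\big)\,dP(A)=\tr S-2\int f(S,A)\,dP(A).
\]
The barycenters of $N$ points $A_1,\dots,A_N$, not necessarily distinct, are those of $\sum_iw_i\delta_{A_i}$.
\end{definition}

Under a second moment assumption, existence is proved in \cite{SP}.

\begin{lemma}[Existence and compactness]\label{lem:exist}
The set $\mc B(P)$ is non-empty and compact.
\end{lemma}
\seeproof{app:exist}

\begin{remark}[Geodesics are two-point barycenters]\label{rem:geod}
Let $t\in(0,1)$. We have $(1-t)a^2+tb^2\gs t(1-t)(a+b)^2$, with equality if and only if $(1-t)a=tb$. Hence, in the geodesic space $\Cov(n)$, the barycenters of $(1-t)\delta_\Sigma+t\delta_\Lambda$ are the points $\gamma(t)$ of the minimizing geodesics $\gamma:[0,1]\to\Cov(n)$ from $\Sigma$ to $\Lambda$. This space has non-negative curvature \cite{Takatsu}, so geodesics do not branch \cite[Chapter 10]{BBI} and $\gamma\mapsto\gamma(t)$ is a bijection.
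\end{remark}

\subsection{Transport forms}

Optimal transport maps between singular Gaussian measures may be unbounded or may not exist. We replace them by quadratic forms that are allowed to be infinite.

\begin{definition}[Transport forms]
Let $S,A\in\Cov(H)$ and $D_A=(A^{1/2}SA^{1/2})^{1/2}$.
\begin{enumerate}
\item (Transport form) $t_{S,A}(x)=\sup_{\delta>0}\,(D_A+\delta I)^{-1}[A^{1/2}x]\in[0,+\infty]$ for $x\in H$.
\item (Mean transport form) $t_S(x)=\int t_{S,A}(x)\,dP(A)$.
\end{enumerate}
\end{definition}

The number $t_{S,A}(x)$ is lower semi-continuous in $A$. By the spectral theorem, it is finite if and only if $A^{1/2}x=D_A^{1/2}y$ for some $y\perp\ker D_A$. We then write $y=L_Ax$, and $t_{S,A}(x)=\|L_Ax\|^2$. For invertible matrices, $t_{S,A}$ is the form of the optimal map from $\mc N(0,S)$ to $\mc N(0,A)$. If $t_S(x)\ls\|x\|^2$ for all $x$, then $t_S$ satisfies the parallelogram law, so it is the form of an operator $T$ with $0\ls T\ls I$.

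\section{Barycenters of a probability measure on $\Cov(H)$}\label{sec:general}

\subsection{Characterization of barycenters}

\begin{theorem}[Bures-Wasserstein barycenters in $\Cov(H)$]\label{thm:char}\leavevmode
\begin{enumerate}
\item (Optimality) An operator $S_0\in\Cov(H)$ is a barycenter of $P$ if and only if
\begin{equation}\label{eq:opt}
t_{S_0}(x)\ls\|x\|^2\ \text{ for all }x\in H\qquad\text{and}\qquad\tr S_0=\int f(S_0,A)\,dP(A).
\end{equation}
\item (Invariants) The operator $T$ of the form $t_{S_0}$ and the operators $D_A=(A^{1/2}S_0A^{1/2})^{1/2}$, $A\in\supp P$, are the same for all barycenters $S_0$. Moreover, $\ker D_A=\ker A$ for $P$-almost every $A$.
\item (All barycenters) Let $S_0\in\mc B(P)$ and $F=\ker(I-T)$. Let $\Pi$ be the orthogonal projector onto $F$ and $E_A=\Pi(\cim A)$. Then
\[
\mc B(P)=\{S\in\Cov(F)\mid S[x]=S_0[x]\text{ for all }x\in E_A\text{ and all }A\in\supp P\}.
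\]
In particular, $\mc B(P)$ is convex.
\end{enumerate}
\end{theorem}
\seeproof{app:char}

\subsection{Parametrization and uniqueness}

For $S\in\mc B(P)$, let $\mc Q_S$ be the vector space of bounded quadratic forms on $\cim S$ that vanish on $S^{1/2}(\im A)$ for all $A\in\supp P$.

\begin{theorem}[Parametrization of the barycenters]\label{thm:param}
Let $S\in\mc B(P)$.
\begin{enumerate}
\item (Parametrization) The map $Q\mapsto S^{1/2}(I+Q)S^{1/2}$ is an affine bijection from $\{Q\in\mc Q_S\mid I+Q\gs0\}$ onto the set of barycenters dominated by a multiple of $S$.
\item (Finite dimension) This set is the whole of $\mc B(P)$ if $\mc B(P)$ has finite dimension and $S$ lies in its relative interior, or if $H=\R^n$ and $S$ has maximal rank in $\mc B(P)$.
\item (Uniqueness) We have $\dim\mc B(P)=\sup_{S\in\mc B(P)}\dim\mc Q_S$. In particular, in $\Cov(n)$, the barycenter is unique if and only if $\mc Q_S=\{0\}$ for one barycenter $S$ of maximal rank.
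\end{enumerate}
\end{theorem}

\begin{proof}
Statement 1 follows from \ref{F2} and Theorem \ref{thm:char}.3, since $\cim S\subseteq F$ and $S^{1/2}\Pi=S^{1/2}$. Let $S'\in\mc B(P)$. If $S$ is in the relative interior, then $S=\theta S'+(1-\theta)S''$ with $\theta\in(0,1)$ and $S''\in\mc B(P)$, so $S'\ls S/\theta$. If $S$ has maximal rank, then $\im S'\subseteq\im S$, because the barycenter $\frac12(S+S')$ has image $\im S+\im S'$. This proves statement 2. Finally, $I+Q\gs0$ for all small $Q\in\mc Q_S$, and finitely many barycenters are always dominated by a multiple of their average. This proves statement 3.
\end{proof}

\begin{remark}
For finitely many matrices, Theorem \ref{thm:char} can be viewed as duality for the semi-definite program in \cite{GMWW}, and the consequence $\rk S_0\gs\rk A$ of statement 2 is in \cite{YZ}. What it adds is the treatment of infinite dimension and general measures with no regularity assumption. Theorem \ref{thm:param} applies the classical perturbation argument for faces of PSD sections \cite{LT,WP}. A related linear criterion for uniqueness appears in \cite{DGS} for generalized barycenters.
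\end{remark}

\begin{examples}\leavevmode
\begin{enumerate}
\item (Two matrices) Let $P=(1-t)\delta_\Sigma+t\delta_\Lambda$, with $k,l,r$ as in the introduction. As in \cite{TP}, a singular value decomposition gives factors $X=[X_1\ X_2\ 0]$ of $\Sigma$ and $Y=[Y_1\ 0\ Y_3]$ of $\Lambda$, with blocks of widths $r,k-r,l-r$, such that $\Delta=X^\top Y=\Diag(\Delta_1,0,0)$ with $\Delta_1>0$. Let $X_t=(1-t)X+tY$ and $S=X_tX_t^\top$. The matrices $M=X^\top X_t$ and $M'=Y^\top X_t$ are PSD, with images $\R^r\oplus\R^{k-r}\oplus0$ and $\R^r\oplus0\oplus\R^{l-r}$. Hence $X_t$ is injective. Since $X^\top SX=M^2$ and $Y^\top SY=M'^2$, the trace condition in \eqref{eq:opt} holds, and $t_S$ is the form of $Tx=(1-t)Xa+tYb$, where $a=M^-X^\top x$ and $b=M'^-Y^\top x$. Expanding gives
\[
T[x]-\|Tx\|^2=t(1-t)\Delta[a-b].
\]
Thus $T\ls I$ and $S$ is a barycenter. If $Tx=x$, then $a$ and $b$ have the same first block, so $x\in\im X_t$. Hence $S$ has maximal rank. By Theorem \ref{thm:param}, the barycenters are the matrices $X_t(I+Q)X_t^\top$, where $I+Q\gs0$ and $Q$ vanishes on $\im M$ and on $\im M'$. Such a $Q$ is determined by its $(2,3)$ block $R_0$, and we get
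\[
(1-t)^2\Sigma+t^2\Lambda+2t(1-t)\sym(X_1Y_1^\top+X_2R_0Y_3^\top),\qquad\|R_0\|_{\mathrm S}\ls1 .
\]
With Remark \ref{rem:geod}, this is the classification of \cite{TP}.

\item (Four matrices) Let $A_i=a_ia_i^\top$ with equal weights, where the $a_i$ are the four vectors $(1,\pm1,\pm1)/\sqrt3$. Any two of these matrices are joined by a unique minimizing geodesic. The matrix $I_3/9$ satisfies \eqref{eq:opt} with $T=I_3$, and the forms vanishing on the $a_i$ are the diagonal ones of trace $0$. So $\mc B(P)$ is the triangle of PSD diagonal matrices of trace $1/3$.
\end{enumerate}
\end{examples}

\section{Barycenters of $N$ covariance operators}\label{sec:finite}

\subsection{Reduction to $N$ subspaces}

\begin{definition}[Extension set]
Let $V=E_1+\dots+E_N$ be a real vector space written as a sum of subspaces, and let $Z_0$ be a PSD quadratic form on $V$. The extension set $\Ext(E_1,\dots,E_N;Z_0)$ consists of the PSD quadratic forms on $V$ that coincide with $Z_0$ on each $E_i$. It carries the topology of pointwise convergence.
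\end{definition}

\begin{theorem}[Sets of barycenters are extension sets]\label{thm:ext}
Fix weights $w_1,\dots,w_N$.
\begin{enumerate}
\item (From points to subspaces) Let $P=\sum_iw_i\delta_{A_i}$, $S_0\in\mc B(P)$ and $E_i=E_{A_i}$. Then $F=E_1+\dots+E_N$, and restriction to $F$ is an affine homeomorphism from $\mc B(P)$ onto $\Ext(E_1,\dots,E_N;S_0)$.
\item (From subspaces to points) Every extension set of $N$ subspaces in a space of dimension $n$ (resp.\ of countable dimension) is affinely homeomorphic to $\mc B(\sum_iw_i\delta_{A_i})$ for some $A_1,\dots,A_N$ in $\Cov(n)$ (resp.\ in $\Cov(\ell^2)$).
\end{enumerate}
\end{theorem}
\seeproof{app:ext}

The data in statement 2 come from the generative model $A_i=T_iS_0T_i$ of \cite[Theorem 14]{MPZ}, which ensures that $S_0$ is a barycenter. Here we also identify all the other barycenters.

\subsection{Number of barycenters}

Let $\tau(n,N)$ be the Tur\'an number, that is, the maximum of $\sum_{i<j}n_in_j$ over the non-negative integers with $n_1+\dots+n_N=n$.

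\begin{theorem}[Number of barycenters of $N$ matrices]\label{thm:number}
Fix $n$ and weights $w_1,\dots,w_N$.
\begin{enumerate}
\item (Largest dimension) The maximum of $\dim\mc B(\sum_iw_i\delta_{A_i})$ over $A_1,\dots,A_N\in\Cov(n)$ is $\tau(n,N)$.
\item (Generic uniqueness) Let $k_1,\dots,k_N\ls n$. For Lebesgue-almost all $(X_i)\in\prod_i\R^{n\times k_i}$, the matrices $X_iX_i^\top$ have a unique barycenter.
\end{enumerate}
\end{theorem}
\seeproof{app:number}

\section{Shapes of the sets of barycenters}\label{sec:shapes}

We say that a convex set is \emph{realized} by some data if it is affinely homeomorphic to their set of barycenters. A \emph{spectrahedron} of size $m$ is a set $\{x\in\R^d\mid B_0+B(x)\gs0\}$, where $B_0$ is a symmetric $m\times m$ matrix and $B$ is a linear map to such matrices. Both constructions of this section use the next lemma.

\begin{lemma}[Skew-symmetric forms]\label{lem:skew}
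Let $U$ be a real vector space with a Euclidean norm $|\cdot|$, not necessarily complete, and let $M_1,\dots,M_q$ be endomorphisms of $U$. For a bilinear form $K$, let $\|K\|=\sup_{|u|,|v|\ls1}|K(u,v)|$. Let $J$ be a skew-symmetric form with $\|J\|\ls1$. Then the set of skew-symmetric forms $K$ such that
\begin{equation}\label{eq:skew}
K(M_\nu u,v)=K(u,M_\nu v)\quad\text{for all }u,v,\nu,\qquad\text{and}\qquad\|J+K\|\ls1,
\end{equation}
with pointwise convergence, is affinely homeomorphic to an extension set of $q+3$ subspaces of $U\oplus U$.
\end{lemma}

\begin{proof}
Take the subspaces $U\oplus0$, $0\oplus U$, the diagonal and the graphs of the $M_\nu$, and let $Z_0[(u,v)]=|u|^2+|v|^2+2J(u,v)$. The forms that agree with $Z_0$ on the first two subspaces are $Z_0+2K(u,v)$ with $K$ bilinear. Agreement on the diagonal means that $K$ is skew-symmetric. Agreement on a graph means $K(u,M_\nu u)=0$ for all $u$, which polarizes to the equality in \eqref{eq:skew}. Positivity means $\|J+K\|\ls1$.
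\end{proof}

\subsection{Covariance matrices}

\begin{theorem}[Sets of barycenters in $\Cov(n)$]\label{thm:matrices}\leavevmode
\begin{enumerate}
\item (Any measure) If $H=\R^n$, then $\mc B(P)$ is a non-empty compact spectrahedron.
\item (Five matrices) For any $N\gs5$ and any weights, every non-empty compact spectrahedron of size $m$ in $\R^d$ is realized by $N$ matrices of size $4m(d+2)$.
\item (Four matrices) Consider a convex hexagon whose edges have slopes $0,1,\infty,\tau_1,\tau_2,\tau_3$, with $\tau_1,\tau_2,\tau_3$ algebraically independent over $\mathbb Q$. It is not realized by four or fewer matrices, whatever their size and weights.
\end{enumerate}
\end{theorem}
\seeproof{app:matrices}

Polygons are spectrahedra, and almost every convex hexagon satisfies the hypothesis of statement 3 in suitable linear coordinates. So five is the exact threshold.

\subsection{Covariance operators}

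\begin{theorem}[Sets of barycenters in $\Cov(\ell^2)$]\label{thm:operators}\leavevmode
\begin{enumerate}
\item (Any measure) The set $\mc B(P)$ is non-empty, compact, metrizable and convex.
\item (Four operators) For any $N\gs4$ and any weights, every non-empty compact metrizable convex subset of a Hausdorff locally convex space is realized by $N$ operators on $\ell^2$.
\item (Three operators) A finite-dimensional set realized by three or fewer operators is a spectrahedron.
\end{enumerate}
\end{theorem}
\seeproof{app:operators}

The convex hull of $0$ and the points $(1/j,1/j^2)$, $j\gs1$, is compact but not semi-algebraic, so it is not a spectrahedron. Hence four is the exact threshold. Table \ref{tab} collects these results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Number of points & Matrices of any size & Operators on $\ell^2$\\
\hline
$2$ & spectral balls \cite{TP} & described in \cite{YZ}\\
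\hline
$3$ & not all compact spectrahedra & not all planar convex bodies\\
\hline
$4$ & not all compact spectrahedra & all compact metrizable convex sets\\
\hline
$\gs5$, or any measure & all compact spectrahedra & all compact metrizable convex sets\\
\hline
\end{tabular}
\caption{Non-empty convex sets realized as sets of barycenters.}\label{tab}
\end{table}

\begin{remark}
Two classical ideas enter the constructions. Encoding a system of matrix equations by two endomorphisms, hence by five subspaces, is the usual proof that the five subspace problem is wild, see \cite{Brenner}. Obtaining rigid systems of subspaces from shifts with extreme weights goes back to \cite{HRR}, see also \cite{EW}. We apply these ideas to quadratic forms, where the positivity constraint has to be controlled as well.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The spectral ball of \cite{TP} is the set of PSD extensions of a quadratic form given on two subspaces, and the same description holds for the barycenters of any measure. From five matrices or four operators on, no list of special shapes can replace it, since every conceivable shape occurs.

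Two points remain. Beyond two data, our parametrization starts from a barycenter for which we give a certificate but no closed formula. For three or four matrices, and for three operators, we identify the shapes as extension sets but we do not list them up to affine equivalence. For instance, which polygons are realized by four matrices?

\appendix
\section{Appendix}

\subsection{Lemma \ref{lem:exist} (Existence and compactness)}\label{app:exist}

\begin{proof}
By \ref{F1}, $\Phi(S)\gs\tr S-2(\tr S)^{1/2}\int(\tr A)^{1/2}dP$. So a minimizing sequence $(S_j)$ satisfies $\tr S_j\ls c^2$ for some $c$. Along a subsequence, it converges in the weak operator topology to some $S\in\Cov(H)$ with $\tr S\ls\liminf\tr S_j$.

If $A$ has finite rank, then $f(S_j,A)\to f(S,A)$. This extends to all $A$ by approximation, since $|f(S',A)-f(S',A')|\ls c\|A^{1/2}-A'^{1/2}\|_2$ whenever $\tr S'\ls c^2$. By dominated convergence, $\int f(S_j,A)dP\to\int f(S,A)dP$. Hence $S$ is a minimizer and $\tr S_j\to\tr S$, so $\|S_j-S\|_1\to0$ by \ref{F3}. The same argument applied to a sequence of barycenters gives compactness.
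\end{proof}

\subsection{Theorem \ref{thm:char} (Bures-Wasserstein barycenters in $\Cov(H)$)}\label{app:char}

\begin{proof}
(Necessity) Let $S_0\in\mc B(P)$. The function $c\mapsto\Phi(c^2S_0)=c^2\tr S_0-2c\int f(S_0,A)dP$, $c\gs0$, is minimal at $c=1$. This gives the second condition in \eqref{eq:opt}.

Let $x\in H$, $\varepsilon>0$, $a=A^{1/2}x$ and $R_u=(D_A^2+u^2I)^{-1}$ for $u>0$. For every compact $B\gs0$, we have $\tr B^{1/2}=\frac2\pi\int_0^\infty\tr\big(I-u^2(B+u^2I)^{-1}\big)du$. We apply this to $D_A^2$ and to $D_A^2+\varepsilon aa^\top$. The Sherman-Morrison formula gives
\[
\frac2\varepsilon\big(f(S_0+\varepsilon xx^\top,A)-f(S_0,A)\big)=\frac4\pi\int_0^\infty\frac{u^2\|R_ua\|^2}{1+\varepsilon R_u[a]}\,du .
\]
For $s\gs0$, we have $\frac4\pi\int_0^\infty u^2(s^2+u^2)^{-2}du=1/s\in(0,+\infty]$. Expanding $a$ in an eigenbasis of $D_A$ shows that the right-hand side increases to $t_{S_0,A}(x)$ as $\varepsilon\downarrow0$. Since $\Phi(S_0+\varepsilon xx^\top)\gs\Phi(S_0)$, the $P$-integral of the left-hand side is at most $\|x\|^2$. Monotone convergence gives $t_{S_0}(x)\ls\|x\|^2$.

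\smallskip
(Sufficiency) Assume that $S_0$ satisfies \eqref{eq:opt}, and let $T$, $D_A$, $L_A$ be associated with $S_0$. Then $\int\tr D_A\,dP=\tr S_0$ and $\Phi(S_0)=-\tr S_0$. Let $S\in\Cov(H)$ and let $(e_j)$ be an orthonormal basis of $H$. We have
\[
\int\sum_jt_{S_0,A}(S^{1/2}e_j)\,dP(A)=\tr(TS)<\infty.
\]
So for almost every $A$, the formula $Y_Ae_j=L_AS^{1/2}e_j$ defines a Hilbert-Schmidt operator with $D_A^{1/2}Y_A=A^{1/2}S^{1/2}$ and $\im Y_A\perp\ker D_A$. Let $S_A=Y_AY_A^\top$. Then $\int\tr S_A\,dP=\tr(TS)$, and \ref{F1} gives $f(S,A)=\|D_A^{1/2}Y_A\|_1=f(D_A,S_A)$. Therefore
\begin{equation}\label{eq:excess}
\Phi(S)-\Phi(S_0)=\tr((I-T)S)+\int\dBW(D_A,S_A)^2\,dP(A).
\end{equation}
Both terms are non-negative, so $S_0$ is a barycenter.

\smallskip
(All barycenters) The operator $S$ is a barycenter if and only if both terms of \eqref{eq:excess} vanish. The first one vanishes if and only if $\im S\subseteq F$. In particular, $\im S_0\subseteq F$. Both $S_A$ and $D_A$ vanish on $\ker D_A$, so $S_A=D_A$ is equivalent to $D_A^{1/2}S_AD_A^{1/2}=D_A^2$, that is,
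\begin{equation}\label{eq:compress}
A^{1/2}SA^{1/2}=A^{1/2}S_0A^{1/2}.
\end{equation}
This is a closed condition on $A$, so it holds almost everywhere if and only if it holds on $\supp P$. It says that the forms $S$ and $S_0$ agree on $\cim A$. When both images lie in $F$, this means that they agree on $E_A$.

\smallskip
(Invariants) By \eqref{eq:compress}, the $D_A$ do not depend on the barycenter, so neither does $T$. For almost every $A$, all the numbers $t_{S_0,A}(e_j)$ are finite. Then $A^{1/2}e_j\perp\ker D_A$ for all $j$, so $\ker D_A\subseteq\ker A$. The reverse inclusion is clear.
\end{proof}

\subsection{Theorem \ref{thm:ext} (Sets of barycenters are extension sets)}\label{app:ext}

\begin{proof}
1. Since $w_it_{S_0,A_i}\ls\|\cdot\|^2$, the form $t_{S_0,A_i}$ comes from a bounded operator $T_i\gs0$. It vanishes on $\ker A_i$, so $\im T_i\subseteq\cim A_i$. For $x\in F$, we get $x=\Pi Tx=\sum_iw_i\Pi T_ix\in\sum_iE_i$. If $Z$ belongs to the extension set, then by convexity
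\[
Z[x]\ls\sum_iw_iZ[\Pi T_ix]=\sum_iw_i(T_iS_0T_i)[x].
\]
Thus $Z$ is the form of an element of $\Cov(F)$, which is a barycenter by Theorem \ref{thm:char}. So restriction is an affine continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.

\smallskip
2. Choose a basis $(v_{ia})_a$ of each $E_i$, rescaled so that $\sum_{i,a}Z_0[v_{ia}]<\infty$. Let $\mc K$ be a Hilbert space with orthonormal basis $(e_{ia})$, and let $\Pi_i$ be the projector onto the closed span of $(e_{ia})_a$. Let $\sigma$ be the linear map from the algebraic span of the $e_{ia}$ onto $V$ given by $\sigma e_{ia}=v_{ia}$. Let $H=(\ker\sigma)^\perp$, with projector $\Pi_H$.

For $Z$ in the extension set, the PSD form $Z\circ\sigma$ has a summable diagonal. It is therefore bounded, by the Cauchy-Schwarz inequality, and it defines $S_Z\in\Cov(\mc K)$. This operator vanishes on $\ker\sigma$, so $S_Z\in\Cov(H)$. Let $S_0=S_{Z_0}$. The map $Z\mapsto S_Z$ is an affine bijection onto
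\[
\mc C=\{S\in\Cov(H)\mid\Pi_iS\Pi_i=\Pi_iS_0\Pi_i\text{ for all }i\},
\]
and its inverse, given by $Z[\sigma x]=S[x]$, is continuous.

Set $A_i=w_i^{-2}\Pi_H\Pi_iS_0\Pi_i\Pi_H$. For $S\in\Cov(H)$, \ref{F1} gives
\[
w_if(S,A_i)=\|S^{1/2}\Pi_iS_0^{1/2}\|_1=f(\Pi_iS\Pi_i,\Pi_iS_0\Pi_i).
\]
Since $\sum_i\Pi_i=I$, we obtain $\Phi(S)+\tr S_0=\sum_i\dBW(\Pi_iS\Pi_i,\Pi_iS_0\Pi_i)^2$. Hence the set of barycenters is $\mc C$. It is compact, so the bijection is a homeomorphism.

If $\dim V=n$, then $\dim H=n$. Otherwise, we embed $H$ in $\ell^2$. This creates no new barycenter, because $F\subseteq\sum_i\cim A_i\subseteq H$ by the proof of statement 1.
\end{proof}

\subsection{Theorem \ref{thm:number} (Number of barycenters of $N$ matrices)}\label{app:number}

\begin{proof}
1. Let $S$ be a barycenter. By Theorem \ref{thm:ext}.1, the subspaces $S^{1/2}(\im A_i)$ span $\im S$. Choose a basis of $\im S$ made of $n_i$ vectors from the $i$-th subspace, for each $i$. In this basis, the elements of $\mc Q_S$ have null diagonal blocks. So $\dim\mc Q_S\ls\sum_{i<j}n_in_j\ls\tau(n,N)$, and Theorem \ref{thm:param}.3 gives the upper bound.

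Conversely, let the $A_i$ be mutually orthogonal projectors of ranks $n_i$ with sum $I_n$. Then $S=\sum_iw_i^2A_i$ satisfies \eqref{eq:opt} with $T=I_n$, and $\mc Q_S$ consists of all the symmetric matrices with null diagonal blocks.

\smallskip
2. Let $\psi_S(X)=2\sum_iw_i\|S^{1/2}X_i\|_1-\tr S$ for $X=(X_i)$. The function $\psi=\max_S\psi_S$ is finite and convex. So for almost all $X$, it is differentiable at $X$ and each $X_i$ has rank $k_i$. Fix such an $X$ and a barycenter $S$ of the $X_iX_i^\top$.

By Theorem \ref{thm:char}.2, $X_i^\top SX_i$ is invertible and independent of $S$. Thus $\psi_S$ is smooth near $X$, and $\psi_S\ls\psi$ with equality at $X$. Hence $\nabla_{X_i}\psi=2w_iSX_i(X_i^\top SX_i)^{-1/2}$, which shows that $SX_i$ is independent of $S$. Since $\im S\subseteq F\subseteq\sum_i\im X_i$, this determines $S$.
\end{proof}

\subsection{Theorem \ref{thm:matrices} (Sets of barycenters in $\Cov(n)$)}\label{app:matrices}

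Statement 3 uses the solution of the four subspace problem. A complex vector space with four subspaces is \emph{indecomposable} if it admits no non-trivial direct sum decomposition that splits each of the four subspaces. We need the following consequence of the list of indecomposables of Gelfand and Ponomarev \cite{GP}, see also \cite{MZ}.
\begin{enumerate}[label=(GP)]
\item\label{GP} For every finite-dimensional indecomposable quadruple, there exist $\lambda\in\C$ and a basis of the space in which the four subspaces are spanned by vectors with coordinates in $\mathbb Q(\lambda)$.
\end{enumerate}

\begin{proof}
1. This follows from Lemma \ref{lem:exist} and Theorem \ref{thm:param}.

\smallskip
2. Let $\mc C=\{x\in\R^d\mid B_0+B(x)\gs0\}$ be non-empty and compact. After a translation and a rescaling of the matrices, we may assume that $0\in\mc C$ and that $B_0+B(x)\ls2I_m$ on $\mc C$. Thus $\mc C=\{x\mid\|B_0-I_m+B(x)\|_{\mathrm S}\ls1\}$. The map $B$ is injective because $\mc C$ contains no line. Let $p=2m$ and
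\[
\Omega(x)=\begin{pmatrix}0&B(x)\\-B(x)&0\end{pmatrix},\qquad J_0=\begin{pmatrix}0&B_0-I_m\\I_m-B_0&0\end{pmatrix}.
\]
Let $(e_a)$ be the canonical basis of $\R^p$, and define $\Gamma_a\in\R^{p\times d}$ by $\Gamma_ax=\Omega(x)e_a$.

Let $U=U_0\oplus U_1\oplus\dots\oplus U_p$, with $U_0=\R^p$ and $U_a=\R^d\oplus\R$ for $a\gs1$. Let $M_1$ act as $aI$ on $U_a$. Let $M_2$ have the blocks
\[
M_{0a}=[\,0\ \ e_a\,],\quad M_{a0}^\top=[\,\Gamma_a\ \ 0\,]\quad(1\ls a\ls p),\qquad M_{a,a+1}=M_{a+1,a}=I\quad(1\ls a<p),
\]
and no other non-zero block.

We solve the equations $KM_\nu=M_\nu^\top K$ for a skew-symmetric matrix $K$. The first one says that $K=\Diag(K_0,\dots,K_p)$. The second one then reads $K_aM_{ab}=M_{ba}^\top K_b$ for all $a,b$, where the equations $(a,b)$ and $(b,a)$ are equivalent by transposition. The equations $(a,a+1)$ give
\[
K_1=\dots=K_p=\begin{pmatrix}\kappa&x\\-x^\top&0\end{pmatrix}
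\]
for some $x\in\R^d$ and some skew-symmetric $\kappa$. The equations $(0,a)$ give $\Gamma_a\kappa=0$ and $K_0e_a=\Gamma_ax$ for all $a$. The former mean that $\Omega(\kappa y)=0$ for all $y$, that is, $\kappa=0$. The latter mean that $K_0=\Omega(x)$. So the solutions are parametrized linearly and bijectively by $x\in\R^d$.

Choose $\rho>0$ such that $\|x\|\ls\rho^2$ on $\mc C$. Make the $U_a$ orthogonal, with the standard norm on $U_0$ and $\rho$ times the standard norm on the other summands. With $J=\Diag(J_0,0,\dots,0)$, we get
\[
\|J+K\|=\max\big(\|B_0-I_m+B(x)\|_{\mathrm S},\ \|x\|/\rho^2\big).
\]
This is at most $1$ exactly when $x\in\mc C$. In particular, $\|J\|\ls1$. By Lemma \ref{lem:skew}, $\mc C$ is an extension set of five subspaces in dimension $2\dim U=4m(d+2)$. We repeat one subspace if $N>5$, and we apply Theorem \ref{thm:ext}.2.

\smallskip
3. Suppose that the hexagon is realized. By repeating points, we may assume $N=4$. Let $S$ be in the relative interior of $\mc B(P)$. By Theorem \ref{thm:param}, $\mc Q=\mc Q_S$ is a plane and $\{Q\in\mc Q\mid I+Q\gs0\}$ is an affine copy of the hexagon with $0$ in its interior. Its edges lie on lines $\ell_j=1$, where $\ell_1,\dots,\ell_6$ are linear forms.

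(The rank drops in the directions of the edges) Let $\rho$ be the largest rank in $\mc Q$ and let $\chi(Q)=\det(I+Q)$. Since $Q$ is real symmetric, the polynomial $s\mapsto\chi(sQ)$ has degree $\rk Q$. So $\deg\chi=\rho$. As $\chi$ vanishes on the edges, $\chi=(1-\ell_j)\chi_j$ with $\deg\chi_j=\rho-1$. For $Q\in\ker\ell_j$, we get $\chi(sQ)=\chi_j(sQ)$, so $\rk Q<\rho$.

The complexification $\mc Q_\C$ is the space of all the quadratic forms on $G=(\im S)\otimes\C$ that vanish on four given subspaces. Its largest rank is still $\rho$. Let $\mc R$ be the set of points of the projective line of $\mc Q_\C$ where the rank is less than $\rho$. It is finite and contains the six edge directions. Thus $\tau_1,\tau_2,\tau_3$ are cross-ratios of points of $\mc R$.

(At most two indecomposables matter) Write $G=\bigoplus_aG_a$ as a sum of indecomposable quadruples. A form belongs to $\mc Q_\C$ if and only if each of its symmetrized blocks does. So $\mc Q_\C=\bigoplus_{a\ls b}\mc Q_{ab}$, where the forms in $\mc Q_{ab}$ have no non-zero block outside the positions $(a,b)$ and $(b,a)$.

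Suppose that two distinct summands $\mc Q_{ab}$ and $\mc Q_{a'b'}$ are non-zero. They are lines, spanned by $Q$ and $Q'$ respectively. Multiplying each $G_c$ by a scalar $s_c\ne0$ preserves ranks and sends $Q+Q'$ to $s_as_bQ+s_{a'}s_{b'}Q'$. The ratio of these two coefficients takes every non-zero value. So all the forms $Q+zQ'$ with $z\neq0$ have the same rank, and the finite set $\mc R$ has at most two points. This is false, hence $\mc Q_\C=\mc Q_{ab}$ for a single pair $(a,b)$.

(Contradiction) By \ref{GP}, in suitable bases of $G_a$ and $G_b$, the space $\mc Q_{ab}$ is defined by linear equations over a field $\mathbb K=\mathbb Q(\lambda_a,\lambda_b)$. So it has a basis of matrices with entries in $\mathbb K$. In this basis, the finite set $\mc R$ is the zero set of the minors of order $\rho$, which have coefficients in $\mathbb K$. Therefore the cross-ratios of its points are algebraic over $\mathbb K$. Since $\mathbb K$ has transcendence degree at most $2$, this contradicts the independence of $\tau_1,\tau_2,\tau_3$.
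\end{proof}

\subsection{Theorem \ref{thm:operators} (Sets of barycenters in $\Cov(\ell^2)$)}\label{app:operators}

\begin{proof}
1. This follows from Lemma \ref{lem:exist} and Theorem \ref{thm:char}.

\smallskip
2. Let $\mc C$ be the given set. Countably many continuous linear forms separate its points. After rescaling, they embed it affinely in $\ell^2$. So we assume that $\mc C\subset\ell^2$ is norm-compact and contains $0$.

(Intersection of balls) We first recall Mazur's intersection property. Let $y\notin\mc C$, let $y+u$ be its projection on $\mc C$, and let $c=y+su$ with $s>0$. For $z\in\mc C$,
\[
\|z-c\|^2\ls\|y-c\|^2+\|z-y\|^2-2s\|u\|^2 .
\]
So for large $s$, some closed ball centered at $c$ contains $\mc C$ and not $y$. By separability, $\mc C=\bigcap_{j\gs1}\{x\mid\|x-c_j\|\ls\rho_j\}$ for some $c_j\in\ell^2$ and $\rho_j>0$.

(Linear equations) Let $W\subset\ell^2$ be the space of finitely supported sequences. Let $U=\bigoplus_{j\gs1}(\R e_j\oplus W_j)$ be an algebraic direct sum, where $W_j=\{y^{(j)}\mid y\in W\}$ is a copy of $W$. Define $Me_j=e_{j+1}$ and $My^{(j)}=y^{(j-1)}$, with $y^{(0)}=0$. Let $K$ be a skew-symmetric form with $K(Mu,v)=K(u,Mv)$. Then:
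\begin{enumerate}[label=$\cdot$]
\item $K(e_i,e_j)$ depends only on $i+j$, so it is zero by skew-symmetry;
\item $K(y^{(i)},z^{(j)})=K(y^{(i+j)},M^jz^{(j)})=0$;
\item $K(e_i,y^{(j)})=K(e_1,M^{i-1}y^{(j)})=x_{j-i}(y)$, where $x_h(y)=K(e_1,y^{(h+1)})$ for $h\gs0$ and $x_h=0$ for $h<0$.
\end{enumerate}
Conversely, every linear form $x$ on $W$ defines a solution $K_x$, with $x_0=x$ and $x_h=0$ for $h\ne0$.

(Norm constraint) Choose an increasing sequence $\alpha_j>0$ with $\alpha_j\gs j\rho_j\alpha_{j-1}$ for $j\gs2$. Make all the summands of $U$ orthogonal, with $|e_j|=\alpha_j$ and $|y^{(j)}|=\rho_j\|y\|/\alpha_j$. Let $J$ be the skew-symmetric form with $J(e_j,y^{(j)})=-\la c_j,y\ra$ and no other non-zero pairing between summands.

If $K$ is a solution with $\|J+K\|\ls1$, then for $j>h\gs1$,
\[
|x_h(y)|=|(J+K)(e_{j-h},y^{(j)})|\ls\frac{\alpha_{j-h}\rho_j}{\alpha_j}\|y\|\ls\frac{\|y\|}{j}.
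\]
Letting $j\to\infty$ gives $x_h=0$, so $K=K_x$ for some $x$. The form $J+K_x$ is block diagonal, and its block on $\R e_j\oplus W_j$ has norm $\sup_{y\neq0}|x(y)-\la c_j,y\ra|/(\rho_j\|y\|)$. Hence $\|J+K_x\|\ls1$ if and only if $x$ is given by a vector of $\ell^2$ lying in all the balls, that is, in $\mc C$. In particular, $\|J\|\ls1$.

So $x\mapsto K_x$ is an affine continuous bijection from the compact set $\mc C$ onto the set \eqref{eq:skew} with $q=1$. We conclude by Lemma \ref{lem:skew} and Theorem \ref{thm:ext}.2, repeating one subspace if $N>4$.

\smallskip
3. We may assume $N=3$. Let $S$ be in the relative interior of $\mc B(P)$, and let $G=\cim S$ and $G_i=\overline{S^{1/2}E_i}$. Then $\mc Q_S$ is the space of bounded forms on $G$ that vanish on $G_1,G_2,G_3$. By Theorem \ref{thm:param}, it has finite dimension, every barycenter is dominated by a multiple of $S$, and $\mc B(P)\simeq\{Q\in\mc Q_S\mid I+Q\gs0\}$. It suffices to prove that every $Q\in\mc Q_S$ has finite rank. Indeed, their images then lie in a common finite-dimensional subspace, so that $\mc B(P)$ is a spectrahedron.

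Let $\mc N=\{(u_1,u_2,u_3)\in G_1\times G_2\times G_3\mid u_1+u_2+u_3=0\}$. We distinguish two cases.

(First case: some projection of $\mc N$, say the first, is not dense in the corresponding $G_i$) Let $e\in G_1$ be a unit vector orthogonal to this projection. Then
\[
\xi(x_1+x_2+x_3)=\la e,S^{1/2}x_1\ra,\qquad x_i\in E_i,
\]
is a well-defined non-zero linear form on $F=E_1+E_2+E_3$. The PSD form $Z[x]=\|S^{1/2}x-\xi(x)e\|^2+\xi(x)^2$ agrees with $S$ on each $E_i$. By Theorem \ref{thm:ext}.1, it is a barycenter, so $\xi^2\ls Z\ls cS$ for some $c$. Hence $\xi=\la g,S^{1/2}\cdot\ra$ for a non-zero $g\in G$, which is orthogonal to $G_2$ and $G_3$.

For every $h\in G$ orthogonal to $G_1$, the form $\la g,\cdot\ra\la h,\cdot\ra$ belongs to $\mc Q_S$, and it depends linearly and injectively on $h$. So $G_1$ has finite codimension in $G$. Every bounded form vanishing on $G_1$ therefore has finite rank.

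(Second case: the three projections are dense) Then $G_3\subseteq\overline{G_1+G_2}$, so $G_1+G_2$ is dense in $G$. Let $Q\in\mc Q_S$ be non-zero. By density, there exist $u,v\in\mc N$ with $\la Qu_1,v_2\ra\ne0$. From $\la Qu_i,v_i\ra=0$ for $i=1,2,3$, we get $\la Qu_2,v_1\ra=-\la Qu_1,v_2\ra$. Pairing with $u_1$ and $u_2$ shows that $Qv_1$ and $Qv_2$ are linearly independent. By unique factorization of products of linear forms, the linear map
\[
\Theta:(a,b)\in G\times G\longmapsto\la a,\cdot\ra\la Qv_2,\cdot\ra-\la b,\cdot\ra\la Qv_1,\cdot\ra
\]
has a one-dimensional kernel.

For $z\in\mc N$, the form $\Theta(Qz_1,Qz_2)$ vanishes on $G_1$ and on $G_2$, because $Q(G_i)\perp G_i$. It also vanishes on $G_3$, where $\la Qz_1,\cdot\ra=-\la Qz_2,\cdot\ra$ and $\la Qv_1,\cdot\ra=-\la Qv_2,\cdot\ra$. So it belongs to $\mc Q_S$, and the space $\{(Qz_1,Qz_2)\mid z\in\mc N\}$ has dimension at most $\dim\mc Q_S+1$. By density, $Q$ has finite rank.
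\end{proof}

\end{document}
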